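\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont,label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Coh}{Coh}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Kn}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
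\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title[Stability conditions on log terminal threefolds]{Stability conditions on log terminal threefolds and their resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective threefold with klt singularities. We show that $X$ has a resolution $Y$ such that every stability condition on $\Db(X)$ with a mass--Hom bound lifts to a weak stability condition on $\Db(Y)$ which is the end point of a path of Bridgeland stability conditions with full support. Pushforward preserves semistability, and every semistable object on $X$ has a semistable lift. Any projective crepant resolution can serve as $Y$.

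In arbitrary dimension we prove the same for composites of contractions with one-dimensional fibres or with a relative tilting bundle. This covers all rational surface singularities, toric varieties and Schubert varieties. For smooth $Y$ we give a necessary and sufficient condition in terms of the kernel of pushforward. Finally, we obtain morphisms between the moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Every complex projective variety carries Bridgeland stability conditions \cite{Li26,LLL26}. Much less is known about how those on a singular variety are related to those on a resolution. For a surface with one ADE singularity, Chou \cite[Theorems 1.1, 1.2]{Cho24} found a path of stability conditions on the crepant resolution whose end point is a weak stability condition that descends to the singular surface.

In this article we extend this picture to all klt threefolds and to large classes of morphisms in every dimension. The singularities need not be isolated. The stability condition downstairs can be any one with a \emph{mass--Hom bound} in the sense of \cite{HLR25} (see Section 2). Such stability conditions exist on every projective variety \cite[Theorems 1.1, 1.3]{LLL26}, and they have the support property on the full numerical Grothendieck group. All varieties below are projective over $\CC$, and all functors are derived.

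\begin{theorem}\label{main1}
Let $X$ be a threefold with klt singularities. There is a resolution $f\colon Y\to X$ with the following property. For every stability condition $\sigma_X=(Z_X,\cP_X)$ on $\Db(X)$ with a mass--Hom bound, there are a slicing $\cP_0$ of $\Db(Y)$ and a continuous path $\sigma_t=(Z_t,\cP_t)$, $0<t<t_0$, of stability conditions on $\Db(Y)$ with mass--Hom bounds, such that:
\begin{enumerate}
\item[(1)] $Z_t$ is a polynomial in $t$ with $Z_0=Z_X\circ f_*$, and $d(\cP_t,\cP_0)=O(t)$.
\item[(2)] $f_*$ maps $\cP_0(\phi)$ onto $\cP_X(\phi)$ for all $\phi$. In particular it is an exact functor from $\cB=\cP_0(0,1]$ to $\cA=\cP_X(0,1]$.
\item[(3)] $\sigma_Y=(Z_0,\cB)$ is a weak stability condition. The pushforward of a $\sigma_Y$-semistable object is $\sigma_X$-semistable or zero. For each $v\in\Kn(X)$, the $\sigma_X$-semistable objects of class $v$ are pushforwards of $\sigma_Y$-semistable objects in finitely many classes.
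\end{enumerate}
One can choose $Y$ to dominate any given resolution. Moreover, every projective crepant resolution of $X$ has this property.
\end{theorem}

We say that a morphism $f\colon Y\to X$ has the \emph{lifting property} if the conclusions (1)--(3) can be achieved for every $\sigma_X$ with a mass--Hom bound. We call $f$ a \emph{contraction} if $f_*\cO_Y=\cO_X$; this includes the vanishing of the higher direct images. Theorem \ref{main1} will be deduced from the next result and the minimal model program.

\begin{theorem}\label{main2}
Any composite of contractions $f\colon Y\to X$ of the following types has the lifting property.
\begin{enumerate}
\item[(a)] The fibres of $f$ have dimension at most one.
\item[(b)] There is a vector bundle $T$ on $Y$ with $\cO_Y$ as a direct summand, such that $f_*(T^\vee\otimes T)$ is a sheaf and $f_*(T^\vee\otimes-)$ kills no nonzero quasi-coherent complex.
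\item[(c)] $Y$ is a canonical threefold, $X$ is a klt threefold, $f$ is an isomorphism over the complement of a finite set, and either $-K_Y$ is $f$-nef or $K_Y$ is $f$-ample.
\end{enumerate}
For a single birational contraction of type \textup{(a)} or \textup{(b)} which is an isomorphism over the complement of a finite set, all the $\sigma_t$ can be chosen with heart $\cB$.
\end{theorem}

The last sentence applies to every resolution of a surface with rational singularities, so it contains the setting of \cite{Cho24}. In higher dimension, Theorem \ref{main2} applies to Hilbert--Chow morphisms of surfaces, to Bott--Samelson resolutions, and to a suitable resolution of every toric variety (Corollary \ref{examples}).

The proof shows that each of these contractions is \emph{tame}: the kernel of $f_*$ carries a stability condition whose truncation functors obey a linear bound (Definition \ref{tame}). When $Y$ is smooth, this condition is exactly the right one.

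\begin{theorem}\label{main3}
For a contraction $f\colon Y\to X$ with $Y$ smooth, the following are equivalent.
\begin{enumerate}
\item $f$ is tame.
\item $f$ has the lifting property.
\item There are a stability condition $(Z,\cP)$ on $\Db(Y)$ with a mass--Hom bound and a slicing $\cP_X$ of $\Db(X)$ with $f_*\cP(\phi)\subseteq\cP_X(\phi-\frac12,\phi+\frac12)$ for all $\phi$.
\end{enumerate}
\end{theorem}

We do not know whether every resolution of a klt threefold is tame, nor whether Theorem \ref{main1} holds in dimension at least four. Example \ref{enriques} gives a partial obstruction for a rational, log canonical threefold singularity. In general we do not claim that the heart is constant along the path, or that a single class suffices in (3).

\subsection{Related works}
Stability conditions attached to contractions of curves on surfaces were constructed in \cite{Tod13,TX22,Cho24,Vil25}. In \cite{Cho26}, Chou gives a criterion for lifting stability conditions along a Verdier quotient to \emph{weak} stability conditions. He applies it to contractions of relative dimension one, to nodal varieties and to smooth blowups. He realizes the lifts as limits of Bridgeland stability conditions when the resolution is a K3 surface, and in that case no mass--Hom bound is needed. Robotis and Vilches \cite{RV26} also construct such paths for ADE contractions of K3 surfaces. For small resolutions of nodal threefolds, families of stability conditions are obtained in \cite{HA26} by gluing slicings and deforming the central charge, which is our general strategy as well. Deformations away from a massless subcategory are studied abstractly in \cite{BPPW22}.

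In our setting the kernel of $f_*$ is no longer generated by finitely many simple objects of a given heart. The main new points are the stability conditions on this kernel (Section 3), the estimate in Proposition \ref{estimate}, and the use of the canonical model in Lemma \ref{slope}.

Several techniques are borrowed. Section 4 follows the gluing of t-structures in \cite{BBD82}. Lemma \ref{straighten} is a variant of Bridgeland's deformation argument \cite{Bri07,Bay19}. Proposition \ref{connective} adapts Polishchuk's induced t-structures \cite{Pol07}, as used in \cite{Li26}. Tilting by slope on a two-dimensional fibre goes back to Toda \cite{Tod13}.

\subsection{Plan of the paper}
Section 2 collects the general tools. In Section 3 we prove that the contractions in Theorem \ref{main2} are tame. Sections 4 and 5 construct the limit slicing and the central charges. In Section 6 we build the path and prove Theorems \ref{main2} and \ref{main3}. Section 7 contains the proof of Theorem \ref{main1} and the examples, and Section 8 treats moduli spaces.

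\section{Preliminaries}

For a variety $V$, let $\D(V)$ be the unbounded derived category of quasi-coherent sheaves, with standard t-structure $(\D^{\le0},\D^{\ge0})$. Let $\D_c(V)$ be the subcategory of complexes with coherent cohomology, and $\Db(V)$ its bounded part. The group $\Kn(V)$ is the quotient of $\mathrm K(\Db(V))$ by the classes which pair to zero with all perfect complexes. It is free of finite rank by Riemann--Roch. The letters $C$ and $a$ denote constants that may change from line to line but do not depend on the objects or phases involved.

Fix a compact generator $G$ of $\D(V)$ and put
\[
s^j(E)=\dim\Hom(G,E[j]),\qquad s_a(E)=\sum_{|j|\le a}s^j(E),\qquad s(E)=\sum_j s^j(E).
\]
We call $s(E)$ the \emph{size} of $E$. Any perfect complex $A$ lies in the thick subcategory generated by $G$, so $\dim\Hom(A,E)\le Cs_a(E)$. Hence the choice of $G$ only affects constants. It also follows that $|Z(E)|\le Cs(E)$ for each homomorphism $Z\colon\Kn(V)\to\CC$, and that objects of bounded size have finitely many numerical classes.

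We use slicings and their distance $d$ as in \cite{Bri07}. A \emph{stability condition with a mass--Hom bound} on a thick subcategory $\cD\subseteq\Db(V)$ is a slicing $\cP$ of $\cD$ together with a homomorphism $Z\colon\Kn(V)\to\CC$, such that
\[
Z(E)\in\RR_{>0}e^{i\pi\phi}\quad\text{and}\quad s(E)\le C|Z(E)|\qquad\text{for }0\ne E\in\cP(\phi).
\]
This implies the support property on $\Kn(V)$. The \emph{mass} $m(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$. It is subadditive in triangles \cite[Proposition 3.3]{Ike21}, and $s\le Cm$. For $\cD=\Db(V)$ our definition agrees with that of \cite{HLR25,LLL26}, by Lemma \ref{amplitude}(ii) below.

By \cite[Proposition 2.4]{Bri07}, a stability function $Z$ on an abelian category has the HN property as soon as
\begin{equation}\label{HNcrit}
\text{for each $E\neq0$, $Z$ takes finitely many values on subobjects of phase $\ge\phi(E)$.}
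\end{equation}
Weak stability conditions are understood as in \cite[Section 2]{Cho24}. Thus objects of the heart with $\Im Z=0$ have slope $+\infty$, and $E$ is semistable if no nonzero subobject has larger slope.

\begin{lemma}\label{amplitude}
\begin{enumerate}
\item An object $E$ lies in $\D_c(V)$ if and only if all $s^j(E)$ are finite. The top degrees of $E$ and of $\mathbf R\!\Hom(G,E)$ differ by at most a constant, and so do the bottom degrees.
\item For each slicing $\cP$ of $\Db(V)$ there is an $a$ with $\cP(0,1]\subseteq\D^{[-a,a]}$ and $\Coh(V)\subseteq\cP(-a,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), embed $V$ in $\PP^n$, take $G=\bigoplus_{j=0}^n\cO(-j)$, and use Beilinson's resolution of the diagonal of $\PP^n$. For (ii), Serre duality gives $\Hom(G,E[j])^\vee=\Hom(E[j],G\otimes\omega_V^\bullet)$. The objects $G$ and $G\otimes\omega_V^\bullet$ have finitely many HN factors. So $s^j$ vanishes on $\cP(0,1]$ for $|j|$ large, and (i) gives the first inclusion. The second follows by orthogonality.
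\end{proof}

Now let $V$ be smooth and let $(Z,\cP)$ be a stability condition on $\Db(V)$. Each t-structure $(\cP(>\phi),\cP(\le\phi))$ extends to a t-structure $(\widehat\cP(>\phi),\widehat\cP(\le\phi))$ on $\D(V)$. Its cohomology functors commute with filtered homotopy colimits, and $\widehat\cP(>\phi)$ consists of the filtered homotopy colimits of objects of $\cP(>\phi)$ \cite[Proposition 2.13]{AGH19}. Equivalently, $\widehat\cP(>\phi)$ is generated by $\cP(>\phi)$ under sums and extensions. By Lemma \ref{amplitude}, $\D^{\le-a}\subseteq\widehat\cP(>0)\subseteq\D^{\le a}$.

\begin{lemma}\label{window}
Let $V$ be smooth, fix $c\in\RR$, and let $H^j_c$ denote cohomology with respect to the heart $\widehat\cP(c-\frac12,c+\frac12]$. Then $H^0_c(E)\in\Db(V)$ and $m(H^0_cE)\le Cs_a(E)$ for all $E\in\D_c(V)$.
\end{lemma}
\begin{proof}
Consider the kernels in $\Db(V\times V)$ whose integral functor $\Theta$ satisfies $H^0_c(\Theta E)\in\Db(V)$ and $m(H^0_c\Theta E)\le Cs_a(E)$ for some $a$ and $C$. They include $G^\vee\boxtimes G$, for which $\Theta E=\bigoplus_j\Hom(G,E[j])\otimes G[-j]$. They are closed under shifts and summands. They are also closed under cones. Indeed, for any morphism $u$ the five lemma gives $H^0_c(\cone u)\simeq H^0_c(\cone\tau_c^{[0,1]}u)$, and mass is subadditive. Since $G^\vee\boxtimes G$ generates $\Db(V\times V)$ as a thick subcategory, $\cO_\Delta$ is one of these kernels.
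\end{proof}

The next lemma corrects a family of t-structures which is only approximately compatible with a central charge.

\begin{lemma}\label{straighten}
Let $\cD\subseteq\Db(V)$ be thick, let $Z\colon\Kn(V)\to\CC$ be a homomorphism, and let $0<\delta\le\frac1{12}$. Let $(\cD(>\phi),\cD(\le\phi))_{\phi\in\RR}$ be bounded t-structures, with $\cD(>\phi)$ decreasing in $\phi$ and $\cD(>\phi+1)=\cD(>\phi)[1]$. Put $\cD(\alpha,\beta]=\cD(>\alpha)\cap\cD(\le\beta)$. Assume that whenever $\beta-\alpha\le\frac23$ and $0\ne E\in\cD(\alpha,\beta]$, we have
\[
s(E)\le C|Z(E)|\quad\text{and}\quad Z(E)\in\RR_{>0}e^{i\pi\psi}\ \text{ for some }\psi\in(\alpha-\delta,\beta+\delta).
\]
Then $\cD$ has a stability condition $(Z,\cP)$ with a mass--Hom bound such that $\cP(\phi)\subseteq\cD(\phi-3\delta,\phi+3\delta]$ for all $\phi$.
\end{lemma}
\begin{proof}
\emph{The heart.} Work in the abelian category $\cD(-\frac12,\frac12]$. The function $\Im Z$ is positive on nonzero objects of $\cD(\delta,\frac12]$ and negative on nonzero objects of $\cD(-\frac12,-\delta]$. Given $E$, let $E_1\subseteq E_2$ be its torsion parts in $\cD(>\delta)$ and $\cD(>-\delta)$. Call $A\subseteq E$ \emph{good} if $A\in\cD(>-\delta)$ and $E/A\in\cD(\le\delta)$. Any other subobject can be replaced by a good one with strictly larger $\Im Z$: shrink it to its part in $\cD(>-\delta)$, then add the part of the quotient in $\cD(>\delta)$.

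A good $A$ lies between the good subobjects $E_1$ and $E_2$. The quotient of two nested good subobjects lies in $\cD(-\delta,\delta]$, where $\Re Z\ge|Z|/2$. So $Z(A/E_1)$ is bounded, and good subobjects have finitely many classes. Choose $A$ maximizing $\Im Z$, and among such subobjects minimizing $\Re Z$. Then $A\in\cT$ and $E/A\in\cF$, where
\begin{align*}
\cT&=\{B:\Im Z>0\text{ on all nonzero quotients of }B\},\\
\cF&=\{B:\Im Z\le0\text{ on all subobjects of }B\}.
\end{align*}
Hence $(\cT,\cF)$ is a torsion pair. Let $\mathcal C=\langle\cF[1],\cT\rangle$ be the tilt. Its aisle lies between $\cD(>\delta)$ and $\cD(>-\delta)$, so $\mathcal C\subseteq\cD(-\delta,1+\delta]$. If $0\ne B\in\cF$ and $\Im Z(B)=0$, then $B\in\cD(-\delta,\delta]$, and so $Z(B)>0$. Thus $Z$ is a stability function on $\mathcal C$.

\emph{HN filtrations.} For $\psi\in[\delta,1-\delta]$, the t-structure at $\psi$ induces a torsion pair on $\mathcal C$. Its nonzero torsion objects have phase $>\psi-\delta$, and its nonzero torsion-free objects have phase $<\psi+\delta$. This follows from the hypothesis, after cutting once more at $\frac12$ if necessary.

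Fix $E\in\mathcal C$ and let $A\subseteq E$ have phase $\ge\phi(E)$. Let $A'\subseteq E'$ be their torsion parts for $\psi=\frac12$. On subquotients of $E$ we have $0\le\Im Z\le\Im Z(E)$. Both $A'$ and $E'/A'$ are torsion, so they satisfy $\Re Z\le\Im Z$. This bounds $Z(A')$. Next, $\Re Z\ge-\Im Z$ on $A/A'$, while $\Re Z(A)$ is bounded above by the phase condition. This bounds $Z(A/A')$. Therefore $s(A)$ is bounded, and \eqref{HNcrit} holds.

\emph{Phases.} Let $E\in\mathcal C$ be semistable of phase $\phi$. If $\phi\le1-2\delta$, its torsion part for $\psi=\phi+\delta$ vanishes. Otherwise $1+\delta<\phi+3\delta$. In both cases $E\in\cD(\le\phi+3\delta)$. Likewise $E\in\cD(>\phi-3\delta)$. As $6\delta\le\frac23$, the hypothesis gives $s(E)\le C|Z(E)|$.
\end{proof}

Finally, we need Li's stability conditions on projective space in the following form.

\begin{theorem}[\cite{Li26,LLL26}]\label{Li}
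For every $\eta>0$ there is a stability condition $(Z_\cQ,\cQ)$ on $\Db(\PP^n)$ with a mass--Hom bound, such that all skyscraper sheaves lie in $\cQ(1)$ and $d(\cQ,\cQ\otimes\cO(1))<\eta$.
\end{theorem}

We indicate how to read this off. For an elliptic curve $E$ there is a continuous family of stability conditions $\sigma^{x,y}$ on $E^n$ with central charges $-\int e^{-(y+ix)H}\mathrm{ch}$, for which points have phase $1$. Twisting by $H$ adds $1$ to $y$, and multiplication by $k$ induces $\sigma^{k^2x,k^2y}$ from $\sigma^{x,y}$ \cite[Section 5]{Li26}. Let $\cQ$ be induced from $\sigma^{k^2,0}$ along the finite quotient $E^n\to\PP^n$ \cite[Section 6]{Li26}. The pullback of $\cO(1)$ has class $2H$, and inducing does not increase distances. So $d(\cQ,\cQ\otimes\cO(1))$ is at most the distance between the slicings of $\sigma^{1,0}$ and $\sigma^{1,2/k^2}$, which tends to $0$. The mass--Hom bound is \cite[Theorem 1.3]{LLL26}.

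Testing against skyscraper sheaves and using Serre duality gives $\cQ(>0)\subseteq\D^{\le0}$ and $\cQ(\le0)\subseteq\D^{\ge1-n}$. Thus, independently of $\eta$,
\begin{equation}\label{uniform}
\D^{\le-n}\subseteq\widehat\cQ(>0)\subseteq\D^{\le0}.
\end{equation}

\section{Stability conditions on the kernel}

Let $f\colon Y\to X$ be a contraction. Write $\cN_{qc}$, $\cN_c$ and $\cN$ for the kernels of $f_*$ on $\D(Y)$, $\D_c(Y)$ and $\Db(Y)$. Both adjoints $f^*$ and $f^!$ of $f_*$ are fully faithful. So the inclusion of $\cN_{qc}$ has a left adjoint $\lambda$ and a right adjoint $\rho$, given by the triangles
\[
f^*f_*E\to E\to\lambda E,\qquad \rho E\to E\to f^!f_*E.
\]
For $F\in\Db(X)$, both $f^*F$ and $f^!F$ lie in $\D_c(Y)$. The first is bounded above and the second is bounded below.

\begin{definition}\label{tame}
The contraction $f$ is \emph{tame} if there are a stability condition $(W,\cR)$ on $\cN$ with a mass--Hom bound and a t-structure on $\cN_c$ with heart $\cR(0,1]$, such that $\cN_c^{\le0}\subseteq\D^{\le a}$, $\cN_c^{\ge0}\subseteq\D^{\ge-a}$, and
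\begin{equation}\label{linear}
m(H^0_\cR K)\le Cs_a(K)\qquad\text{for all }K\in\cN_c.
\end{equation}
\end{definition}

\subsection{Contractions of types (a) and (b)}

\begin{proposition}\label{connective}
Let $T$ be a perfect complex on $Y$ such that $f_*(T^\vee\otimes-)$ kills no nonzero object and $f_*(T^\vee\otimes\lambda T)\in\D^{\le0}$. Then $f$ is tame. If $f$ is an isomorphism over the complement of a finite set, then $W$ can be chosen real-valued.
\end{proposition}
\begin{proof}
Embed $X$ in $\PP^n$ and let $q\colon Y\to\PP^n$ be the composite. Put $\Phi=q_*(T^\vee\otimes-)$. If $G$ generates $\D(\PP^n)$, then $T\otimes q^*G$ generates $\D(Y)$. So we may assume that $s^j(E)=s^j(\Phi E)$. By Lemma \ref{amplitude}, $\Phi$ detects coherence and boundedness on either side.

On $\cN_{qc}$, the functor $\Phi$ has the left adjoint $\Psi=\lambda T\otimes q^*(-)$, and $\Phi\Psi=M\otimes-$ with $M=\Phi\lambda T$. By assumption $M$ is represented by a complex $\cdots\to M^{-1}\to M^0$ of finite sums of line bundles. Put $\delta=\frac1{12}$. Choose $\cQ$ as in Theorem \ref{Li}, with $\eta$ so small that tensoring with any of $M^0,\dots,M^{-n}$ moves phases by less than $\delta$. The rest of the complex lies in $\D^{\le-n-1}$, so by \eqref{uniform} it sends $\cQ(0,1]$ into $\widehat\cQ(>1)$. Therefore $\Phi\Psi\cQ(>\phi)\subseteq\widehat\cQ(>\phi-\delta)$ for all $\phi$.

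Let $\cU(>\phi)$ be generated by $\Psi\cQ(>\phi)$ under sums and extensions. It is an aisle in $\D(Y)$ by \cite[Proposition 3.2]{AJS03}, hence also in $\cN_{qc}$. Let $\cU(\le\phi)$ be its right orthogonal in $\cN_{qc}$. Then
\begin{equation}\label{rough}
\Phi\,\cU(>\phi)\subseteq\widehat\cQ(>\phi-\delta),\qquad
\cU(\le\phi)=\{K\in\cN_{qc}:\Phi K\in\widehat\cQ(\le\phi)\}.
\end{equation}
In this proof, subscripts denote truncations for these t-structures.

\emph{Claim.} Fix $c$, and let $c-\frac18\le\alpha<\beta\le c+\frac18$. For $K\in\cN_c$ we have $K_{(\alpha,\beta]}\in\cN$ and $|Z_\cQ(\Phi K_{(\alpha,\beta]})|\le Cs_a(K)$.

Put $B=H^0_c(\Phi K)$. It lies in $\Db(\PP^n)$ and has mass at most $Cs_a(K)$, by Lemma \ref{window}. Let $\phi\in\{\alpha,\beta\}$. By \eqref{rough}, $H^{-1}_c(\Phi K_{\le\phi})=0$, so $B_\phi=H^0_c(\Phi K_{>\phi})$ is a subobject of $B$. Moreover $\Phi K_{>\phi}$ is a filtered colimit of objects of $\cQ(>c-\frac14)$. Hence $B_\phi$ is a directed union of subobjects $A\subseteq B$ lying in $\cQ(c-\frac14,c+\frac12]$.

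Put $\psi=c-\frac38$ and $\ell=\Im(e^{-i\pi\psi}Z_\cQ)$. Each such $A$ is contained in the part $B'$ of $B$ with phases $>\psi$, and $\ell(B'/A)\ge0$. Thus
\[
\sin(\pi/8)\,m(A)\le\ell(A)\le\ell(B')\le m(B).
\]
So these subobjects have finitely many classes. Two strictly nested ones have different classes, and therefore $B_\phi$ is one of them. By \eqref{rough}, $\Phi K_{(\alpha,\beta]}$ lies in the heart, so it equals $B_\alpha/B_\beta$. This proves the claim.

It follows that $K_{(\alpha,\beta]}\in\cN$ for all $\alpha<\beta$. In any fixed degree $K_{>\phi}$ agrees with $K_{(\phi,\beta]}$ for $\beta\gg0$, so the truncations preserve $\cN_c$. Suppose $K\in\cN$ and $\Phi K\in\cQ(\alpha,\beta]$. Then $K\in\cU(\le\beta)$. Also $\Phi K_{\le\alpha}$ lies in both $\widehat\cQ(>\alpha)$ and $\widehat\cQ(\le\alpha)$, so it vanishes. Hence $K=K_{(\alpha,\beta]}$, and we have a family of bounded t-structures on $\cN$.

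By \eqref{rough} and the mass--Hom bound for $\cQ$, Lemma \ref{straighten} applies to this family and $W=Z_\cQ\circ\Phi$. It gives a stability condition $(W,\cR)$ with $\cR(\phi)\subseteq\cU(\phi-\frac14,\phi+\frac14]$. Writing $*$ for the class of extensions, the pair
\[
\bigl((\cN_c\cap\cU(>1))*\cR(>0),\ \ \cR(\le0)*(\cN_c\cap\cU(\le-1))\bigr)
\]
is a t-structure on $\cN_c$: to truncate $K$, one cuts $K_{(-1,1]}$ using $\cR$. Its heart is $\cR(0,1]$, and the degree bounds follow from \eqref{uniform} and \eqref{rough}.

We have $H^0_\cR K=H^0_\cR(K_{(-1,2]})$. Cut $K_{(-1,2]}$ into twelve pieces of width $\frac14$. By orthogonality, the $\cR$-phases of each piece lie in an interval of length $\frac34$, so its mass is at most $C|W|$. The claim and subadditivity of mass now give \eqref{linear}.

Finally, suppose $f$ is an isomorphism over the complement of a finite set. For $K\in\cN$ the complex $\Phi K$ has finite support, so $W(K)$ is real. We may then replace $W$ by $\Re W$.
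\end{proof}

\begin{corollary}\label{ab}
Contractions of types \textup{(a)} and \textup{(b)} satisfy the hypothesis of Proposition \ref{connective}.
\end{corollary}
\begin{proof}
In case (a), take $T=\bigoplus_{j=0}^N\cO(j)$ for an embedding $Y\subseteq\PP^N$. This is a compact generator, and it is globally generated. The fibres have dimension at most one and $R^1f_*\cO_Y=0$, so $f_*T$ is a sheaf. The map $f^*f_*T\to T$ is surjective in degree $0$. Hence $\lambda T\in\D^{\le-1}$, and $f_*(T^\vee\otimes\lambda T)\in\D^{\le0}$.

In case (b), $f_*T$ and $f_*T^\vee$ are summands of the sheaf $f_*(T^\vee\otimes T)$. The complex $f_*(T^\vee\otimes\lambda T)$ is the cone of $f_*T^\vee\otimes f_*T\to f_*(T^\vee\otimes T)$, so it lies in $\D^{\le0}$.
\end{proof}

\subsection{Contractions of type (c)}
Let $f$ be of type (c), and let $\Sigma\subseteq X$ be the finite set over which it is not an isomorphism. Let $\Pi=f^{-1}(\Sigma)$ be the scheme-theoretic preimage. Choose a very ample divisor $L$ on $Y$, and write $Q(j)=Q\otimes\cO(jL)$. If $K_Y$ is $f$-ample, choose $L$ of the form $bK_Y+f^*H$ with $b>0$. Define homomorphisms $r,e\colon\Kn(Y)\to\QQ$ as coefficients of the Hilbert polynomial, so that
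\[
\chi(Q(j))=\tfrac12r(Q)j^2+e(Q)j+\chi(Q)
\]
for sheaves $Q$ supported set-theoretically on $\Pi$. Put $\mu=e/r$.

\begin{lemma}\label{slope}
There is an $\epsilon>0$ such that $\mu(\cO_D)>\epsilon$ for every closed subscheme $D\subseteq Y$ supported on $\Pi$ with $\cO_D$ pure of dimension two.
\end{lemma}
\begin{proof}
Fix a general $S\in|L|$. It has canonical singularities \cite[Lemma 5.17]{KM98}. Let $g\colon\widetilde S\to S$ be its minimal resolution, so that $K_{\widetilde S}$ is the pullback of $K_Y+L$. The curves $\Gamma_j\subseteq\widetilde S$ lying over $\Sigma$ have a negative definite intersection matrix.

Let $I\subseteq\cO_S$ be the ideal of $D\cap S$. Write $(I\cO_{\widetilde S})^{\vee\vee}=\cO(-\Gamma)$, where $\Gamma=\sum c_j\Gamma_j$ with integers $c_j\ge0$. Then $L\cdot\Gamma=r(\cO_D)$. Locally over $S$, the sheaf $\cO(-\Gamma)$ is globally generated outside a finite set, so $R^1g_*\cO(-\Gamma)=0$. Also $I\subseteq g_*\cO(-\Gamma)$ has finite colength. Hence $\chi(\cO_{D\cap S})\ge\chi(\cO_\Gamma)$. Since $\chi(\cO_{D\cap S})=e(\cO_D)-\frac12r(\cO_D)$, Riemann--Roch gives
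\[
2e(\cO_D)\ge-\Gamma^2-K_Y\cdot\Gamma.
\]
If $-K_Y$ is $f$-nef, the right side is at least $-\Gamma^2\ge(L\cdot\Gamma)^2/C\ge r(\cO_D)/C$.

Now let $K_Y$ be $f$-ample, and write $K_Y+\Delta=f^*K_X$ with $\Delta$ exceptional. By the negativity lemma \cite[Lemma 3.39]{KM98}, $\Delta$ is effective with support $\Pi$. So its pullback to $\widetilde S$ is $\sum\delta_j\Gamma_j$ with all $\delta_j>0$. The pair $(Y,\Delta)$ is klt, hence so is $(S,\Delta|_S)$, and therefore $\delta=\max\delta_j<1$. Put $k_j=K_Y\cdot\Gamma_j=-\sum_l\delta_l\,\Gamma_l\cdot\Gamma_j\ge0$. Then
\[
-\Gamma^2=\sum_j\frac{k_jc_j^2}{\delta_j}+\sum_{j<l}\delta_j\delta_l\,(\Gamma_j\cdot\Gamma_l)\Bigl(\frac{c_j}{\delta_j}-\frac{c_l}{\delta_l}\Bigr)^2\ \ge\ \frac1\delta\sum_jk_jc_j=\frac{K_Y\cdot\Gamma}{\delta}.
\]
As $K_Y\cdot\Gamma=r(\cO_D)/b$, we get $2\mu(\cO_D)\ge(\delta^{-1}-1)/b$.
\end{proof}

The slope $\mu$ defines torsion pairs $(\cT_\beta,\cF_\beta)$ on coherent sheaves supported on $\Pi$ \cite[Section 1.6]{HL10}. Here $\cF_\beta$ consists of the pure two-dimensional sheaves whose nonzero subsheaves have slope $\le\beta$. The class $\cT_\beta$ consists of the sheaves whose nonzero pure two-dimensional quotients have slope $>\beta$. Let $\cA_\beta=\langle\cF_\beta[1],\cT_\beta\rangle$.

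Below, $H^j$ and $h^j$ refer to global cohomology and $\cH^j$ to cohomology sheaves. We let $S\in|L|$ denote a divisor whose equation is a nonzerodivisor on all of the at most countably many sheaves under consideration. Then
\begin{equation}\label{chiS}
\chi(Q(j)|_S)=e(Q)+(j-\tfrac12)r(Q).
\end{equation}
Cutting with a second divisor shows that $h^0(Q(j)|_S)$ is nondecreasing in $j$. It also shows that $h^0(Q(j)|_S)$ and $h^1(Q(j)|_S)$ change by at most $r(Q)$ when $j$ changes by one. Part (ii) of the next lemma is an estimate of Le Potier--Simpson type which is linear in $r$.

\begin{lemma}\label{sections}
\begin{enumerate}
\item $H^0$ vanishes on $\cF_\epsilon$, and $H^2$ vanishes on $\cT_{-\epsilon}$.
\item $h^0\le Cr$ on $\cF_1$, and $h^2\le Cr$ on $\cT_{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the statements about $H^2$ we may assume that $Q\in\cT_{-\beta}$ is pure of dimension two. Embed $Y$ in $\PP^N$ by $L$ and put $Q^D=\mathcal Ext^{N-2}(Q,\omega_{\PP^N})$. Modulo sheaves of finite length, this is an exact duality on pure sheaves, which preserves $r$ and negates $e$ \cite[Section 1.1]{HL10}. So $Q^D\in\cF_\beta$, and $H^2(Q)^\vee=H^0(Q^D)$. It therefore suffices to treat $H^0$.

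A nonzero section of $Q\in\cF_\epsilon$ would generate a pure subsheaf $\cO_D$, contradicting Lemma \ref{slope}. This proves (i).

For (ii), filtering $Q\in\cF_1$ reduces us to the case where $Q$ is pure and $\mu$-stable. Its nonzero endomorphisms are then injective. Functions near $\Sigma$ which vanish on $\Sigma$ act nilpotently on $Q$, hence by zero. So $Q$ is an $\cO_\Pi$-module. Passing to the subsheaf generated by its sections, we may assume that $Q\in\cF_1$ is a quotient of a sum of copies of $\cO_\Pi$. Fix $k\ge1$ with $H^1(\cO_\Pi(k))=H^2(\cO_\Pi(k-1))=0$. Then $H^1(\cO_{\Pi\cap S}(k))=0$, and hence $H^1(Q(k)|_S)=0$. Since $H^0(Q(-1))=0$ by (i), we obtain
\[
h^0(Q)\le h^0(Q|_S)\le\chi(Q(k)|_S)\le(k+1)r(Q).\qedhere
\]
\end{proof}

\begin{proposition}\label{typec}
Contractions of type \textup{(c)} are tame.
\end{proposition}
\begin{proof}
\emph{The heart.} The category $\cN_c$ consists of the complexes in $\D_c(Y)$ which are supported on $\Pi$ and have $\mathbf R\Gamma=0$. Let $|\beta|\le\epsilon$. By Lemma \ref{sections}(i), $\mathbf R\Gamma$ sends $\cA_\beta$ to complexes in degrees $0$ and $1$. Truncate $K\in\cN_c$ with respect to $\cA_\beta$. Then $\mathbf R\Gamma(\tau^{\le0}K)\simeq\mathbf R\Gamma(\tau^{\ge1}K)[-1]$ lies in degrees $\le1$ and in degrees $\ge2$, so it vanishes. Thus these t-structures restrict to $\cN_c$. We use the one with heart $\mathcal C=\cA_0\cap\cN$, and we put $W=r+ie$.

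For $K\in\mathcal C$ write $Q=\cH^0K$ and $Q'=\cH^{-1}K$, and put
\[
\|K\|=e(K)+r(Q)+r(Q').
\]
We have $e(Q)\ge0\ge e(Q')$. If $e(K)=0$, then $Q$ has finite length and $r(K)=-r(Q')\le0$. If moreover $r(K)=0$, then $K=Q$, and $\mathbf R\Gamma(K)=0$ forces $K=0$. So $W$ is a stability function. A subobject $A\subseteq K$ has $0\le e(A)\le e(K)$. It also has $r(A)\ge-r(Q')$, because $\cH^{-1}A\subseteq Q'$. This gives \eqref{HNcrit}, and hence a slicing $\cR$. Applying the same bound to the part of $K$ with phases $>\frac12$ gives
\begin{equation}\label{massnorm}
m(K)\le e(K)+r(K)+2r(Q')=\|K\|.
\end{equation}

\emph{The mass--Hom bound.} We first show that $\|K\|\le C|W(K)|$ for semistable $K\in\mathcal C$. Let $U$ be the $\cF_\epsilon$-quotient of $Q$ and let $U'$ be the $\cT_{-\epsilon}$-part of $Q'$. The objects $U$ and $U'[1]$ are truncations of $K$ for $\cA_{\epsilon}$ and $\cA_{-\epsilon}$. So they lie in $\cN$, and they are a quotient and a subobject of $K$ in $\mathcal C$. By the definition of slope,
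\[
r(Q)+r(Q')\le r(U)+r(U')+e(K)/\epsilon.
\]
If $r(K)\le0$, then all quotients of $K$ have $r\le0$. Hence $U=0$ and $r(U')\le-r(K)$. If $r(K)\ge0$, then all subobjects have $r\ge0$. Hence $U'=0$ and $r(U)\le r(K)$. This proves the bound.

Next we show that $s(K)\le C\|K\|$ for all $K\in\mathcal C$. From $\mathbf R\Gamma(K)=0$ we get $H^j(Q)\simeq H^{j+2}(Q')$, so $H^1(Q)=H^1(Q')=0$. The restriction sequences and Lemma \ref{sections}(ii) now give
\[
h^1(Q|_S)\le h^2(Q(-1))\le Cr(Q),\qquad h^0(Q'(1)|_S)\le h^0(Q'(1))\le Cr(Q').
\]
By \eqref{chiS} and the remarks after it, $\mathbf R\Gamma(K(j)|_S)$ has total dimension at most $C\|K\|$ for $1\le j\le N$. Starting from $\mathbf R\Gamma(K)=0$, the triangles $K(j-1)\to K(j)\to K(j)|_S$ give such a bound for $\mathbf R\Gamma(K(j))$. With $G=\bigoplus_{j=0}^N\cO(-j)$, this says $s(K)\le C\|K\|$.

\emph{The bound \eqref{linear}.} Let $K\in\cN_c$. The cohomology sheaves of $K|_S$ are the $(\cH^pK)|_S$, which have dimension at most one. So the hypercohomology spectral sequence of $K(j)|_S$ degenerates. Let $B=\cH^pK$ with $p\in\{-1,0\}$. It follows that $h^0(B(j)|_S)$ and $h^1(B(j)|_S)$ are at most $Cs_a(K)$ for $j=1,2$. By \eqref{chiS}, $r(B)\le Cs_a(K)$. If $B'$ is the $\cT_0$-part of $B$ and $B''=B/B'$, then \eqref{chiS} also gives
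\[
0\le e(B')\le h^0(B(1)|_S),\qquad 0\le-e(B'')\le h^1(B(1)|_S)+r(B).
\]
The cohomology sheaves of $H^0_\cR K$ are $B'$ for $p=0$ and $B''$ for $p=-1$. Hence $\|H^0_\cR K\|\le Cs_a(K)$, and \eqref{massnorm} finishes the proof.
\end{proof}

\section{Construction of slicings}

In this section and the next, $f$ is a tame contraction with data $(W,\cR)$, and $\cP_X$ is any slicing of $\Db(X)$.

A \emph{cut} is a decomposition $\RR=I^+\sqcup I^-$ with $I^+=(\phi,\infty)$ or $[\phi,\infty)$. By tilting and shifting the t-structure of Definition \ref{tame}, each cut gives a t-structure $(\cN_c(I^+),\cN_c(I^-))$ extending $(\cR(I^+),\cR(I^-))$. From now on, $K_I$ denotes the truncation of $K\in\cN_c$ to an interval $I$ for these t-structures. If $I$ is bounded, then $K_I\in\cR(I)$. Define
\begin{align*}
\cP(I^+)&=\{E\in\Db(Y):f_*E\in\cP_X(I^+),\ \lambda E\in\cN_c(I^+)\},\\
\cP(I^-)&=\{E\in\Db(Y):f_*E\in\cP_X(I^-),\ \rho E\in\cN_c(I^-)\},
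\end{align*}
and $\cP(\phi)=\cP(\ge\phi)\cap\cP(\le\phi)$.

\begin{proposition}\label{glue}
The categories $\cP(\phi)$ form a slicing of $\Db(Y)$, whose t-structures are the pairs above. We have $f_*\cP(\phi)\subseteq\cP_X(\phi)$ and $\cP(\phi)\cap\cN=\cR(\phi)$.
\end{proposition}
\begin{proof}
Let $E\in\cP(I^+)$ and $E'\in\cP(I^-)$. Then $\Hom(f^*f_*E,E')=0$ by adjunction, and $\Hom(\lambda E,E')=\Hom(\lambda E,\rho E')=0$. So $\Hom(E,E')=0$.

Given $E\in\Db(Y)$, let $F^+\to f_*E\to F^-$ be the truncation triangle for $\cP_X$. Put
\[
E_1=\cone(f^*F^+\to E),\qquad K=\rho E_1\in\cN_c,\qquad E^-=\cone(K_{I^+}\to E_1).
\]
The complex $E^-$ lies in $\D_c(Y)$ and is bounded above. The triangle $K_{I^-}\to E^-\to f^!F^-$ shows that it is bounded below and lies in $\cP(I^-)$. The fibre $E^+$ of $E\to E^-$ is then bounded, and it fits into a triangle $f^*F^+\to E^+\to K_{I^+}$. So $E^+\in\cP(I^+)$. We thus have nested t-structures. The functor $f_*$ is exact for each of them, and on $\cN$ they restrict to those of $\cR$.

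Now truncate $E$ at both cuts attached to each HN phase $\phi_j$ of $f_*E$. This gives a finite filtration. Its factors lie either in some $\cP(\phi_j)$ or over one of the complementary open intervals $I$. A factor of the second kind has zero pushforward, so it lies in $\cR(I)$. Refining these factors by their HN filtrations for $\cR$ gives an HN filtration of $E$.
\end{proof}

Put $\cA=\cP_X(0,1]$ and $\cB=\cP(0,1]$. For $F\in\cA$ and $\psi\in[0,1]$, let
\[
J=\rho f^*F\in\cN_c,\qquad F^\psi=\cone(J_{>\psi}\to f^*F).
\]
Then $f_*F^\psi=F$, $\lambda F^\psi=J_{>\psi}[1]$ and $\rho F^\psi=J_{\le\psi}$.

\begin{lemma}\label{lifts}
\begin{enumerate}
\item $F^\psi\in\cB$, and both $s(F^\psi)$ and $m(J_{(-1,1]})$ are at most $Cs(F)$.
\item $F^0$ has no nonzero subobject in $\cN$. If $F\in\cP_X(\phi)$, then $F^\phi\in\cP(\phi)$.
\item Let $E\in\cB$ and $F\subseteq f_*E$. There is a largest subobject of $E$ whose pushforward is contained in $F$, and its pushforward equals $F$.
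\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{amplitude}, the objects of $\cA$ lie in a fixed range of degrees. So do the $F^\psi$, by their definition and the triangle $J_{\le\psi}\to F^\psi\to f^!F$. Hence $F^\psi\in\cB$.

For the generator $G$ on $Y$ we have
\[
\Hom(G,f^*F[j])=H^j(X,f_*G^\vee\otimes F),\qquad\Hom(G,f^!F[j])=\Hom(f_*G,F[j]).
\]
For fixed $j$, we may replace $f_*G^\vee$ and $f_*G$ here by perfect complexes independent of $F$, namely by long enough brutal truncations of locally free resolutions. Therefore $s_a(f^*F)$ and $s_a(J)$ are at most $Cs(F)$ for each fixed $a$. By \eqref{linear}, $m(J_{(-b,b]})\le Cs(F)$ for each fixed $b$. For $j$ in the relevant range and a fixed large $b$, we get
\[
s^j(F^\psi)\le s^j(f^*F)+s^{j+1}(J_{(\psi,b]})\le Cs(F).
\]

(ii) This follows from the formulas for $\lambda F^\psi$ and $\rho F^\psi$.

(iii) Since $\rho E\in\cN_c(\le1)$, the adjoint map $f^*F\to E$ factors through $F^1$. The image of $F^1$ has pushforward $F$. Dividing by it, we may assume that $F=0$. Every map from an object of $\cB\cap\cN$ to $E$ factors through $(\rho E)_{>0}\in\cB\cap\cN$. The image of this object is the required subobject.
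\end{proof}

\section{Central charges and the support property}

A semistable object $E$ can be much larger than $f_*E$. The next result says that the excess contributes to $W(E)$ almost exactly in the direction of the phase of $E$.

\begin{proposition}\label{estimate}
For $E\in\cP(\phi)$, put $w=e^{-i\pi\phi}W$. Then
\[
|\Im w(E)|\le Cs(f_*E),\qquad \Re w(E)\ge C^{-1}s(E)-Cs(f_*E).
\]
\end{proposition}
\begin{proof}
We may assume $\phi\in(0,1]$. Put $F=f_*E$ and $J'=J_{\le\phi}[1]$. Since $\rho E\in\cN_c(\le\phi)$, the counit $f^*F\to E$ factors through a map $F^\phi\to E$. Its cone $K$ lies in $\cN$. Applying $\lambda$ and $\rho$ gives triangles
\[
\lambda E\to K\to J_{>\phi}[2],\qquad \rho E\to K\to J'.
\]
Hence $K\in\cR[\phi,\phi+1]$.

Let $\psi\in[\phi,\phi+1]$. The composite $K_{\ge\psi}\to J'$ factors through $J'_{\ge\psi}$, which gives a triangle
\begin{equation}\label{compare}
K_{\ge\psi}\to J'_{\ge\psi}\to M_\psi
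\end{equation}
with $M_\psi\in\cR(\ge\psi)$. The cone $B$ of $K_{\ge\psi}\to J'$ is an extension of $K_{<\psi}$ and $\rho E[1]$, so it lies in $\cN_c(\le\phi+1)$. In turn $M_\psi$ is an extension of $J'_{<\psi}[-1]$ and $B$. So all three terms of \eqref{compare} lie in $\cR[\psi,\phi+1]$. The middle one has mass at most $Cs(F)$ by Lemma \ref{lifts}.

Take $\psi=\phi$. As $\Im w\ge0$ on $\cR[\phi,\phi+1]$, we get
\[
0\le\Im w(K)\le Cs(F).
\]
Take $\psi=\phi+\frac12$. As $\Im w-\Re w\ge m$ on $\cR[\psi,\phi+1]$, we get $m(K_{\ge\psi})\le Cs(F)$. On $\cR[\phi,\psi]$ we have $m\le\Re w+\Im w$. Applying this to $K_{<\psi}$ gives
\[
m(K)\le\Re w(K)+\Im w(K)+2m(K_{\ge\psi})\le\Re w(K)+Cs(F).
\]
Finally, Lemma \ref{lifts} gives $|w(E)-w(K)|\le Cs(F)$ and $s(E)\le Cs(F)+Cm(K)$. Both inequalities follow.
\end{proof}

To handle composites, we record the outcome in a form which can be iterated.

\begin{definition}
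An \emph{asymptotic stability condition of order $k$} on $\Db(V)$ is a slicing $\cP$ together with a polynomial $Z_t\in\Hom(\Kn(V),\CC)[t]$, with the following property. There are $C,t_0>0$ such that for $0<t<t_0$ and $E\in\cP(\phi)$, the number $z=e^{-i\pi\phi}Z_t(E)$ satisfies
\[
\Re z\ge C^{-1}t^ks(E),\qquad|\Im z|\le Ct\,\Re z.
\]
\end{definition}

A stability condition with a mass--Hom bound is an asymptotic stability condition of order $0$, with $Z_t$ constant.

\begin{corollary}\label{induct}
Let $(Z_t,\cP_X)$ be an asymptotic stability condition of order $k$ on $\Db(X)$. Then $(Z_t\circ f_*+t^{k+1}W,\cP)$ is one of order $k+1$ on $\Db(Y)$.
\end{corollary}
\begin{proof}
For $E\in\cP(\phi)$, put $z=e^{-i\pi\phi}Z_t(f_*E)$ and $z'=z+t^{k+1}w(E)$. We have $t^{k+1}s(f_*E)\le Ct\,\Re z$. So Proposition \ref{estimate} gives, for small $t$,
\[
\Re z'\ge\tfrac12\Re z+C^{-1}t^{k+1}s(E),\qquad|\Im z'|\le Ct\,\Re z.\qedhere
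\]
\end{proof}

\section{Deformation and compatibility with pushforward}

\begin{theorem}\label{composite}
A composite $f\colon Y\to X$ of tame contractions has the lifting property.
\end{theorem}
\begin{proof}
Start from $\sigma_X$ and apply Corollary \ref{induct} to each factor. We obtain an asymptotic stability condition $(Z_t,\cP_0)$ on $\Db(Y)$ with $Z_0=Z_X\circ f_*$. Property (2) follows from Proposition \ref{glue} and Lemma \ref{lifts}(ii).

\emph{The path.} Fix a small $t>0$. For $0\ne E\in\cP_0(\phi)$, the argument of $Z_t(E)$ differs from $\pi\phi$ by at most $Ct$, and $s(E)\le Ct^{-k}|Z_t(E)|$. Summing over HN factors, we see that Lemma \ref{straighten} applies to $Z_t$ and the t-structures of $\cP_0$, with $\delta=Ct$. It gives a stability condition $\sigma_t=(Z_t,\cP_t)$ with a mass--Hom bound, and $d(\cP_t,\cP_0)\le3Ct$ by \cite[Lemma 6.1]{Bri07}.

For $t'$ near $t$, Bridgeland's deformation theorem gives a stability condition near $\sigma_t$ with central charge $Z_{t'}$. Its slicing is at distance less than $1$ from $\cP_{t'}$, so it equals $\sigma_{t'}$ by \cite[Lemma 6.4]{Bri07}. Thus the path is continuous, and (1) holds.

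\emph{The end point.} Since $f_*\colon\cB\to\cA$ is exact, $Z_0$ is a weak stability function on $\cB$. The statement of Lemma \ref{lifts}(iii) passes to composites, so it holds for $f$. If $\Im Z_0(E)=0$, then $E$ is semistable and $f_*E\in\cP_X(1)$. Otherwise, since subobjects lift, $E$ is semistable if and only if $f_*E$ is semistable and $f_*$ kills no nonzero subobject of $E$. So pushforward preserves semistability. The support property, with respect to $f_*\colon\mathrm K(\Db(Y))\to\Kn(X)$, is then inherited from $\sigma_X$.

Given $E\in\cB$, let $0=F_0\subset\dots\subset F_l$ be the HN filtration of $f_*E$. Let $E_j\subseteq E$ be the largest subobject with pushforward $F_j$. By maximality of $E_{j-1}$, each $E_j/E_{j-1}$ is semistable, with the slope of $F_j/F_{j-1}$. The object $E_0$ is zero or has slope $+\infty$. After merging the first two factors if $F_1$ has slope $+\infty$, we have an HN filtration of $E$. Hence $\sigma_Y$ is a weak stability condition.

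Finally, let $F\in\cA$ be semistable of class $v$. Apply the lift $F\mapsto F^0$ along each factor of $f$. The result is an object $E\in\cB$ with $f_*E=F$, and $f_*$ kills none of its nonzero subobjects. So $E$ is semistable. It has size at most $Cs(F)\le C|Z_X(v)|$, which leaves finitely many classes. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion follows from Corollary \ref{ab}, Propositions \ref{connective} and \ref{typec}, and Theorem \ref{composite}.

For the second, take $W$ real as in Proposition \ref{connective}. Then $\cR$ has only integer phases, and $\Im Z_t=\Im Z_0$. A nonzero object of $\cP_0(0,\frac12]$ therefore has nonzero pushforward, and $\Im Z_t$ is positive on it. On $\cP_0(-\frac12,0]$ we have $\Im Z_t\le0$. So these two categories form the torsion pair $(\cT,\cF)$ in the proof of Lemma \ref{straighten}, and its tilt is $\cB$.
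\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Theorem \ref{composite} shows that (i) implies (ii). Assume (ii), and choose a $\sigma_X$ with a mass--Hom bound, which exists by \cite{LLL26}. Then $\sigma_t$ satisfies (iii) for small $t$.

Assume (iii). Let $K\in\cN_c$, and let $K^+\to K\to K^-$ be its truncation triangle for $\widehat\cP(>\phi)$. By Lemma \ref{window}, $K^\pm\in\D_c(Y)$. The complex $F=f_*K^+\simeq f_*K^-[-1]$ is bounded on both sides, so it lies in $\Db(X)$. Since $f_*$ commutes with sums, $F$ is left orthogonal to $\cP_X(\le\phi-\frac12)$.

On the other hand, $K^-$ is an extension of an object of $\cP(\le\phi)$ and a complex in arbitrarily high degrees. So $F$ is an extension of an object of $\cP_X(<\phi-\frac12)$ and a complex in arbitrarily high degrees. Hence $\Hom(F,F)=0$, and $K^\pm\in\cN_c$. Thus $(Z,\cP)$ restricts to $\cN$, and $\widehat\cP(>0)$ restricts to $\cN_c$. The bound \eqref{linear} is Lemma \ref{window}.
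\end{proof}

\section{Resolutions of singularities}

Klt singularities are rational, and a birational morphism between varieties with rational singularities is a contraction. We use the following form of \cite[Corollary 1.4.3]{BCHM10}. If $X$ is klt, then any set of exceptional divisors over $X$ with discrepancy $\le0$ is the set of exceptional divisors of a projective birational morphism from a $\QQ$-factorial variety. There are only finitely many such divisors \cite[Proposition 2.36]{KM98}. Discrepancies do not decrease under such an extraction, so the new variety is klt.

\begin{lemma}\label{isolate}
Let $X$ be a klt threefold. There is a composite $X'\to X$ of birational contractions of type \textup{(a)} such that $X'$ is klt with isolated singularities. If $X$ is canonical, then $X'\to X$ is crepant.
\end{lemma}
\begin{proof}
Extracting the empty set gives a small morphism, whose fibres have dimension at most one. So we may assume that $X$ is $\QQ$-factorial. If $X$ is singular along a curve, then some divisor with that centre has discrepancy $\le0$. Extract it. Since $X$ is $\QQ$-factorial, the exceptional locus has pure codimension one. It is therefore an irreducible surface dominating a curve, and all fibres have dimension at most one. The number of exceptional divisors with discrepancy $\le0$ drops, so the process terminates. If $X$ is canonical, only divisors of discrepancy $0$ are extracted.
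\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We construct a tower
\[
Y\to X_4\to X_3\to X_2\to X_1\to X.
\]
Let $X_1\to X$ be given by Lemma \ref{isolate}. Let $X_2$ be the relative canonical model over $X_1$ of a resolution of $X_1$ \cite[Theorem 1.2]{BCHM10}. It has canonical singularities and relatively ample canonical class. The map $X_2\to X_1$ is an isomorphism over the smooth locus, so it is of type (c).

Let $X_3\to X_2$ be given by Lemma \ref{isolate}, and let $X_4\to X_3$ extract all divisors of discrepancy $0$. Then $X_4$ is $\QQ$-factorial and terminal. The map $X_4\to X_3$ is crepant and is an isomorphism over the smooth locus, so it is of type (c).

By the main theorem of \cite{Che16}, every terminal threefold singularity is resolved by a sequence of divisorial contractions to points between terminal threefolds. Each of them has relatively ample anticanonical class. Each is also the blowup of an ideal cosupported at a point, so it can be carried out on a projective variety. This gives a resolution $Y\to X_4$ which is a composite of contractions of type (c). By Theorem \ref{main2}, $Y\to X$ has the lifting property.

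The blowup of a smooth variety along a smooth centre of codimension $c$, with exceptional divisor $E$, is of type (b) for $T=\bigoplus_{j=0}^{c-1}\cO(-jE)$. Indeed, it embeds locally in a $\PP^{c-1}$-bundle, and $\cO(jE)$ has no higher direct images for $j<c$. By Hironaka's theorem, a sequence of such blowups of $Y$ dominates any given resolution.

Finally, let $Y'\to X$ be a projective crepant resolution. Then $X$ is canonical, $X_2=X_1$, and $X_4\to X$ is crepant. So $Y'$ and $X_4$ are minimal models over $X$. They are connected by flops over $X$, and flops preserve smoothness \cite{Kol89}. By \cite[Theorem 1.1 and Section 4]{Bri02}, there is an equivalence $\Db(Y')\simeq\Db(X_4)$ which commutes with pushforward to $X$. It identifies the numerical Grothendieck groups and takes generators to generators. So it carries the lifting property from $X_4\to X$ to $Y'\to X$.
\end{proof}

\begin{corollary}\label{examples}
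The following morphisms have the lifting property:
\begin{enumerate}
\item every resolution of a surface with rational singularities;
\item the Hilbert--Chow morphism $S^{[n]}\to S^{(n)}$ of a smooth surface $S$;
\item every Bott--Samelson resolution of a Schubert variety in $G/B$;
\item some toric resolution of any normal toric variety.
\end{enumerate}
\end{corollary}
\begin{proof}
The morphisms in (i) are of type (a). The morphism in (ii) is of type (b), with $T$ the dual of the Procesi bundle, by the McKay equivalence \cite{BKR01,Hai01}.

For (iii), let $w=s_1\cdots s_l$ be a reduced word. The resolution factors through the varieties $P_{s_1}\times^B\cdots\times^BP_{s_j}\times^BX_{s_{j+1}\cdots s_l}$. These have rational singularities because Schubert varieties do \cite[Section 3.4]{BK05}. The fibres of each step embed in $\PP^1$, so each step is of type (a).

For (iv), let $n=\dim X$. By \cite{DP85}, a sequence of blowups of $(\PP^1)^n$ along orbit closures of codimension two dominates $X$. Adding the projections between the powers of $\PP^1$, we get a tower $V_l\to\dots\to V_0=\mathrm{pt}$ of toric morphisms with fibres of dimension at most one. Let $X_j$ be the normalization of the closure of the torus of $X$ in $X\times V_j$. Then $X_0=X$ and $X_l=V_l$. Each $X_{j+1}\to X_j$ is birational and toric, and its fibres map finitely to fibres of $V_{j+1}\to V_j$. So it is of type (a).
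\end{proof}

The inequality of Lemma \ref{slope} can fail for log canonical singularities, and then a real obstruction appears.

\begin{example}\label{enriques}
Let $X$ be the normal projective cone over a polarized Enriques surface $S$. Let $f\colon Y\to X$ be its resolution by a $\PP^1$-bundle over $S$. The vertex is log canonical, and it is rational by Kodaira vanishing. Let $M$ be the pullback of the $2$-torsion bundle $\omega_S$. Then no path satisfying (1) and (2) consists of stability conditions invariant under $\otimes M$.

Indeed, otherwise $\cP_0$ and $Z_0$ would be invariant. By (2), $\cN$ is generated under extensions by the objects of the $\cP_0(\phi)$ with $Z_0=0$, so $\cN$ would be invariant too. But the ideal $I\subseteq\cO_S$ of a point on the exceptional divisor has $\mathbf R\Gamma(I)=0$, while $H^2(I\otimes\omega_S)\ne0$. We do not know whether a path of non-invariant stability conditions exists.
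\end{example}

\section{Moduli spaces}

Let $f$ have the lifting property, and fix $\sigma_X$ and a path $\sigma_t$. Once the class on $X$ is fixed, pushforward preserves semistability already before the end point is reached.

\begin{theorem}\label{moduli}
Let $v\in\Kn(X)$ with $Z_X(v)\ne0$. For all sufficiently small $t>0$ the following hold.
\begin{enumerate}
\item If $E$ is $\sigma_t$-semistable and $f_*[E]=v$, then $f_*E$ is $\sigma_X$-semistable.
\item Every $\sigma_X$-stable object of class $v$ is the pushforward of a $\sigma_t$-stable object.
\end{enumerate}
\end{theorem}
\begin{proof}
The $\sigma_X$-semistable objects with $|Z_X|\le2|Z_X(v)|$ have finitely many classes. Choose $0<\eta<\frac16$ such that none of their central charges makes a nonzero angle $\le2\pi\eta$ with $Z_X(v)$. Suppose that an object of class $v$ is an iterated extension of objects $F_j\in\cP_X(\psi-\eta,\psi+\eta)$. Every HN factor of every $F_j$ then has $|Z_X|\le2|Z_X(v)|$. So all the $F_j$ lie in a single $\cP_X(\phi)$.

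Take $t$ with $d(\cP_t,\cP_0)<\eta/2$. Applying this observation to $f_*E$ itself proves (i). For (ii), lift the stable object $F\in\cP_X(\phi)$ to $E\in\cP_0(\phi)$. Filter $E$ by $\sigma_t$-stable objects $E_j$, using its HN and Jordan--H\"older filtrations. The $E_j$ lie in $\cP_0(\phi-\eta,\phi+\eta)$. Hence the $f_*E_j$ filter $F$ in $\cP_X(\phi)$. As $F$ is simple in this category, one of them is isomorphic to $F$.
\end{proof}

Pushforward preserves relatively perfect families and commutes with base change. So for $f_*\widetilde v=v$ and small $t$, with matching choices of phase, it defines morphisms of moduli functors
\[
\mathcal M_{\sigma_Y}(\widetilde v)\longrightarrow\mathcal M_{\sigma_X}(v),\qquad
\mathcal M_{\sigma_t}(\widetilde v)\longrightarrow\mathcal M_{\sigma_X}(v).
\]
By Theorem \ref{main1}(3), finitely many morphisms of the first kind are jointly surjective on $\CC$-points. By Theorem \ref{moduli}, those of the second kind jointly cover the stable locus.

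Suppose moreover that $Y$ is smooth and that $\sigma_X$ lies in the distinguished component of \cite[Theorem 1.1]{LLL26}. Then $\mathcal M_{\sigma_X}(v)$ has a proper good moduli space by \cite{LLL26}. So does $\mathcal M_{\sigma_t}(\widetilde v)$ by \cite{HLR25}, because $\sigma_t$ has a mass--Hom bound. The second morphism therefore induces a proper morphism between these spaces.

\begin{thebibliography}{BCHM10}

\bibitem[AGH19]{AGH19} B. Antieau, D. Gepner, and J. Heller. K-theoretic obstructions to bounded t-structures. \emph{Invent. Math.}, 216:241--300, 2019.

\bibitem[AJS03]{AJS03} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez, and M. J. Souto Salorio. Construction of t-structures and equivalences of derived categories. \emph{Trans. Amer. Math. Soc.}, 355:2523--2543, 2003.

\bibitem[Bay19]{Bay19} A. Bayer. A short proof of the deformation property of Bridgeland stability conditions. \emph{Math. Ann.}, 375:1597--1613, 2019.

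\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein, and P. Deligne. Faisceaux pervers. \emph{Ast\'erisque}, 100, 1982.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, and J. McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem[BK05]{BK05} M. Brion and S. Kumar. \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem[BKR01]{BKR01} T. Bridgeland, A. King, and M. Reid. The McKay correspondence as an equivalence of derived categories. \emph{J. Amer. Math. Soc.}, 14:535--554, 2001.

\bibitem[BPPW22]{BPPW22} N. Broomhead, D. Pauksztello, D. Ploog, and J. Woolf. Partial compactification of stability manifolds by massless semistable objects. arXiv:2208.03173.

\bibitem[Bri02]{Bri02} T. Bridgeland. Flops and derived categories. \emph{Invent. Math.}, 147:613--632, 2002.

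\bibitem[Bri07]{Bri07} T. Bridgeland. Stability conditions on triangulated categories. \emph{Ann. of Math.}, 166:317--345, 2007.

\bibitem[Che16]{Che16} J. A. Chen. Explicit resolution of three dimensional terminal singularities. \emph{Adv. Stud. Pure Math.}, 70, 2016. arXiv:1310.6445.

\bibitem[Cho24]{Cho24} T.-Y. Chou. Stability condition on a singular surface and its resolution. arXiv:2411.19768.

\bibitem[Cho26]{Cho26} T.-Y. Chou. Stability manifolds and resolutions of singularities. arXiv:2611.21297.

\bibitem[DP85]{DP85} C. De Concini and C. Procesi. Complete symmetric varieties II. Intersection theory. \emph{Adv. Stud. Pure Math.}, 6:481--513, 1985.

\bibitem[HA26]{HA26} \emph{Homotopy realization of hyperplane arrangements in stability manifolds of projective varieties}. Preprint, arXiv:2612.26741.

\bibitem[Hai01]{Hai01} M. Haiman. Hilbert schemes, polygraphs and the Macdonald positivity conjecture. \emph{J. Amer. Math. Soc.}, 14:941--1006, 2001.

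\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn. \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[HLR25]{HLR25} D. Halpern-Leistner and A.-A. Robotis. The space of augmented stability conditions. arXiv:2501.00710.

\bibitem[Ike21]{Ike21} A. Ikeda. Mass growth of objects and categorical entropy. \emph{Nagoya Math. J.}, 244:136--157, 2021.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[Kol89]{Kol89} J. Koll\'ar. Flops. \emph{Nagoya Math. J.}, 113:15--36, 1989.

\bibitem[Li26]{Li26} C. Li. A remark on stability conditions on smooth projective varieties. arXiv:2601.22994.

\bibitem[LLL+26]{LLL26} C. Li, Zhiyu Liu, Ziqi Liu, E. Macr\`i, A. Perry, P. Stellari, and X. Zhao. Stability conditions and moduli spaces on projective families. arXiv:2607.28411.

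\bibitem[Pol07]{Pol07} A. Polishchuk. Constant families of t-structures on derived categories of coherent sheaves. \emph{Mosc. Math. J.}, 7:109--134, 2007.

\bibitem[RV26]{RV26} A.-A. Robotis and N. Vilches. Degenerate complex structures on surfaces and stability conditions. arXiv:2610.40035.

\bibitem[Tod13]{Tod13} Y. Toda. Stability conditions and extremal contractions. \emph{Math. Ann.}, 357:631--685, 2013.

\bibitem[TX22]{TX22} R. Tramel and B. Xia. Bridgeland stability conditions on surfaces with curves of negative self-intersection. \emph{Adv. Geom.}, 22:383--408, 2022.

\bibitem[Vil25]{Vil25} N. Vilches. Stability conditions on surfaces and contractions of curves. arXiv:2508.07019.

\end{thebibliography}
\end{document}
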